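\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,bm}
\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{A Leave-One-Out Proof of Real Number Error Correction under the Probabilistic Error Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dutta, Bai, Jeong, Low and Grover showed that a real $(P,Q)$ MDS code can, with probability $1$, detect any number of Gaussian errors, correct up to $P-Q-1$ of them, and recognize when there are more. We give a two-paragraph proof of all three guarantees, for the same decoder. The proof hides one corrupted symbol and observes that the other symbols predict only finitely many values for it. It needs just two facts: $Q$ symbols determine a codeword, and a Gaussian random variable almost surely misses a finite set. No parity check matrix or dimension count is used. The same argument applies to nonlinear codes over finite alphabets, where it gives an explicit bound on the probability of a wrong decision.
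\end{abstract}

\section{Introduction}

Coded computing protects a distributed computation by making the outputs of its $P$ nodes form a codeword. When faulty outputs are chosen by an adversary, a $(P,Q)$ Maximum Distance Separable (MDS) code corrects $\lfloor (P-Q)/2\rfloor$ of them. In their work on coded Deep Neural Network (DNN) training, Dutta \emph{et al.}~\cite[Theorem 3]{dutta} proved that this number rises to $P-Q-1$ when the adversary picks only the error locations and the error values are Gaussian. Their probabilistic error tolerances for coded training rest on this theorem. Subramaniam \emph{et al.}~\cite{subramaniam} later built on it to analyze efficient decoders for interleaved Reed--Solomon codes.

The proof in \cite{dutta} computes dimensions of subspaces associated with a parity check matrix. Arguments of this type had appeared in sparse recovery~\cite{candes,baron,lai}. Over finite alphabets, Rudra and Uurtamo~\cite{rudra} analyzed adversarial locations with random values by counting error patterns, extending a result of McEliece for Reed--Solomon codes.

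This note makes two contributions.

\noindent\textbf{1. A simpler proof:} We prove the theorem of \cite{dutta} in full (Theorem~\ref{thm:main}). A single observation about one symbol yields detection, correction and the declaration of failure together.

\noindent\textbf{2. An extension with the same proof:} Because the argument does not use linearity, it carries over to arbitrary codes on finite alphabets and to dependent errors (Theorem~\ref{thm:finite}).

\subsection{Which ideas come from earlier work?}
The theorem and the decoder are those of \cite{dutta}. The closest argument we know is that of \cite{rudra}, which also uses the fact that a competing codeword is determined by some of the positions where it matches the received word. Fixing all but one random variable is a standard device, familiar from the Schwartz--Zippel lemma~\cite{schwartz}. Accepting a fit when further data agree with it is the principle of RANSAC~\cite{ransac}. Our contribution is to apply the conditioning directly to a received symbol, which makes both the dimension count and the enumeration of error patterns unnecessary.

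\subsection{Organization.}
Section~\ref{sec:model} sets up the problem and Section~\ref{sec:example} gives an example. Section~\ref{sec:main} contains the theorem and its entire proof. Section~\ref{sec:comparison} compares it with earlier proofs. Section~\ref{sec:extension} covers finite alphabets and coded matrix multiplication.

\section{System Model and Problem Formulation}
\label{sec:model}

\textbf{System Model:} Let $1\le Q<P$, and let $\mathcal{C}\subset\mathbb{R}^P$ be a linear $(P,Q)$ MDS code. (When $P=Q$, every vector is a codeword and detection is impossible.) The MDS property says that
\begin{equation}
\text{two codewords that agree in $Q$ positions are equal.}
\label{eq:mds}
\end{equation}

\begin{defn}[Probabilistic Error Model~\cite{dutta}]
Fix any codeword $\bm{c}\in\mathcal{C}$ and any set $\mathcal{A}\subseteq\{0,\ldots,P-1\}$ of corrupted positions. The decoder receives $\bm{z}=\bm{c}+\bm{e}$. The entries $e_i$ with $i\in\mathcal{A}$ are iid Gaussian with positive variance, and all other entries are zero. The number of errors is $t=|\mathcal{A}|$, which almost surely equals $\|\bm{e}\|_0$.
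\end{defn}

We prove the result for every fixed pair $(\bm{c},\mathcal{A})$. By conditioning, it then also holds when the message and the locations are random, as they are in \cite{dutta}.

\textbf{Problem Formulation:} Given only $\mathcal{C}$ and $\bm{z}$, decide whether errors occurred, and either recover $\bm{c}$ or report that there are too many errors.

\textbf{Decoder:} Call a codeword \emph{confirmed} if it agrees with $\bm{z}$ in at least $Q+1$ positions. The decoder acts as follows.
\begin{itemize}
\item It reports ``no errors'' if $\bm{z}\in\mathcal{C}$, and ``errors detected'' otherwise.
\item It outputs a confirmed codeword with the most agreements. If there is no confirmed codeword, it declares a ``decoding failure.''
\end{itemize}

\begin{rem}
This is Algorithm 1 of \cite{dutta} in different words. For a parity check matrix $\bm{H}$, that algorithm minimizes $\|\widehat{\bm{e}}\|_0$ subject to $\bm{H}\widehat{\bm{e}}=\bm{H}\bm{z}$, and accepts if $\|\widehat{\bm{e}}\|_0\le P-Q-1$. The constraint says that $\bm{z}-\widehat{\bm{e}}$ is a codeword, and this codeword agrees with $\bm{z}$ in exactly $P-\|\widehat{\bm{e}}\|_0$ positions.
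\end{rem}

\section{Motivating Example}
\label{sec:example}

Take $Q=2$ and let codewords be the values of affine functions at $P$ distinct abscissas. We then see $P$ points that lay on a line before some of them were displaced vertically at random. Hide one displaced point. The remaining points span finitely many lines, and the hidden point almost surely lands on none of them. Therefore any three collinear points are all undisturbed, and they reveal the true line. The general proof is the same.

\section{Real Number Error Correction}
\label{sec:main}

\begin{thm}[{\cite[Theorem 3]{dutta}}]
\label{thm:main}
Under the Probabilistic Error Model, the following hold with probability $1$ for the decoder above, which is not told $t$.
\begin{enumerate}
\item It reports ``errors detected'' if and only if $t\ge 1$.
\item If $t\le P-Q-1$, it outputs $\bm{c}$.
\item If $t>P-Q-1$, it declares a decoding failure.
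\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $i\in\mathcal{A}$ and condition on all received symbols except $z_i$. By \eqref{eq:mds}, only finitely many codewords match $Q$ or more of these symbols. As $z_i$ is still Gaussian, it almost surely differs from the $i$-th symbol of each of them.\footnote{The exceptional event is measurable. It is the union, over $Q$-sets $T$ not containing $i$, of the events that $z_i$ equals the linear function of $\bm{z}_T$ given by interpolation.} Every confirmed codeword is among them. Hence, taking all $i\in\mathcal{A}$, we have with probability $1$ that
\begin{equation}
\text{no confirmed codeword agrees with $\bm{z}$ at a position in $\mathcal{A}$.}
\label{eq:key}
\end{equation}

Assume \eqref{eq:key}. A confirmed codeword then has at least $Q+1$ agreements outside $\mathcal{A}$, where $\bm{z}$ coincides with $\bm{c}$. So it equals $\bm{c}$ by \eqref{eq:mds}, and it can exist only if $P-t\ge Q+1$. Conversely, $\bm{c}$ is confirmed when $P-t\ge Q+1$. This proves 2) and 3). Finally, if $\bm{z}\in\mathcal{C}$, then $\bm{z}$ is a confirmed codeword that agrees with itself everywhere, so $t=0$ by \eqref{eq:key}. If $t=0$, then $\bm{z}=\bm{c}\in\mathcal{C}$. This proves 1).
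\end{proof}

\begin{rem}
The proof uses only that each corrupted symbol has no atoms when conditioned on the other symbols. The errors may therefore have any joint density on $\mathbb{R}^{\mathcal{A}}$.
\end{rem}

\section{Comparison with Existing Proofs}
\label{sec:comparison}

\textbf{Dimension counting:} The proof in \cite{dutta} treats detection separately from correction. For correction, it sums over the true support $\mathcal{A}$ and a competing support $\mathcal{A}'$. It then bounds the dimension of the null space of $\bm{H}_{\mathcal{A}\cup\mathcal{A}'}$ and projects that space onto the coordinates in $\mathcal{A}\setminus\mathcal{A}'$. Lai, Li and Mondo~\cite[Theorem 2.1]{lai} had proved the corresponding almost-everywhere uniqueness statement for complex full-spark matrices, using three lemmas and a similar count. Earlier, Cand\`es and Romberg~\cite[Section 4.1]{candes} used a finite union of lower-dimensional subspaces to obtain $\ell_0$-uniqueness for spikes and sinusoids. Baron \emph{et al.}~\cite[Theorem 1]{baron} proved a version for Gaussian measurement matrices, and they credit Venkataramani and Bresler with similar results.

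For a fair comparison, we outline the shortest form of this route that we know. First show that any $P-Q$ columns of $\bm{H}$ are independent. If $|\mathcal{A}'|\le P-Q-1$ and $\mathcal{A}\not\subseteq\mathcal{A}'$, some column of $\bm{H}_{\mathcal{A}}$ then lies outside the range of $\bm{H}_{\mathcal{A}'}$. The errors whose syndromes fall in that range thus form a proper subspace of $\mathbb{R}^{\mathcal{A}}$, which has Gaussian measure zero. If instead $\mathcal{A}\subseteq\mathcal{A}'$, use independence of the columns again to identify the competing error with the true one.

Even in this form, the argument needs the passage to syndromes, the independence of the columns of $\bm{H}$, a case split on supports, and the nullity of proper subspaces. The last fact is usually proved by conditioning on all but one coordinate. Our proof keeps only that conditioning step and drops the linear algebra around it.

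\textbf{Counting error patterns:} Rudra and Uurtamo~\cite[Theorem 1]{rudra} fix the number of agreements of a competing codeword and split its agreement set into clean and corrupted parts. They count the error patterns compatible with each split and sum the resulting bounds. Their argument is for uniform error values over a finite alphabet. In our proof, a single corrupted agreement is already enough, so there is no split and no sum over sizes. The proof also works directly over $\mathbb{R}$.

\section{Extensions and Application to Coded Computing}
\label{sec:extension}

Nothing in this section is needed for Theorem~\ref{thm:main}.

\subsection{Extension to finite alphabets.}

Let $\Sigma$ be a finite set, let $1\le Q<P$, and let $\mathcal{C}\subseteq\Sigma^P$ be any code satisfying \eqref{eq:mds}. Suppose that, whenever one position is deleted, no word on the remaining positions agrees with more than $L$ codewords in $Q$ or more places. By \eqref{eq:mds}, one may always take $L=\binom{P-1}{Q}$.

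\begin{thm}[Finite alphabets]
\label{thm:finite}
Let $\bm{z}\in\Sigma^P$ be random and equal to a fixed $\bm{c}\in\mathcal{C}$ outside a fixed set $\mathcal{A}$ of size $t$. Suppose that for each $i\in\mathcal{A}$, conditioned on the other symbols, $z_i$ takes no value with probability greater than $\varepsilon$. Then the three conclusions of Theorem~\ref{thm:main} hold together with probability at least $1-tL\varepsilon$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Fix $i\in\mathcal{A}$ and condition on the other symbols. At most $L$ codewords match $Q$ or more of them, so $z_i$ equals the $i$-th symbol of one of these codewords with probability at most $L\varepsilon$. A union bound over $\mathcal{A}$ shows that \eqref{eq:key} fails with probability at most $tL\varepsilon$. The second paragraph of the proof of Theorem~\ref{thm:main} is deterministic and applies unchanged.
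\end{proof}

For independent, uniform nonzero errors over $\mathbb{F}_{2^b}$, we have $\varepsilon=1/(2^b-1)$. For such errors, a bound of the same kind can also be extracted from the count in \cite{rudra}.

\subsection{Application to Generalized PolyDot codes.}

We recall the construction of \cite{dutta} (see also the concurrent work \cite{yu}) to show how Theorem~\ref{thm:main} is applied. Split $\bm{W}$ into an $m\times n$ grid of blocks and $\bm{X}$ into an $n\times d$ grid, with indices starting at $0$. For distinct reals $b_0,\ldots,b_{P-1}$, node $p$ computes $\widetilde{\bm{W}}(b_p)\widetilde{\bm{X}}(b_p)$, where
\[
\widetilde{\bm{W}}(v)=\sum_{i,j}\bm{W}_{i,j}\,v^{ni+j},
\qquad
\widetilde{\bm{X}}(v)=\sum_{j',k}\bm{X}_{j',k}\,v^{n-1-j'+mnk}.
\]

\begin{coro}[\cite{dutta}]
Any $mnd+n-1$ correct outputs determine $\bm{W}\bm{X}$. Suppose further that $P\ge mnd+n$ and that faulty nodes add iid Gaussian noise to every output entry. Then, with probability $1$, any faults are detected, up to $P-mnd-n$ faulty nodes are corrected, and any larger number leads to a declared failure.
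\end{coro}

\begin{proof}
In the product $\widetilde{\bm{W}}(v)\widetilde{\bm{X}}(v)$, the term $\bm{W}_{i,j}\bm{X}_{j',k}$ has exponent $n(i+mk)+(n-1)+(j-j')$. Since $|j-j'|<n$, this is congruent to $n-1$ modulo $n$ exactly when $j=j'$. As $i+mk$ determines $(i,k)$, the coefficient of $v^{n(i+mk)+n-1}$ is the $(i,k)$ block of $\bm{W}\bm{X}$. The product has degree less than $Q=mnd+n-1$, so $Q$ evaluations determine it. Across the nodes, each entry of the correct outputs forms a codeword of a real $(P,Q)$ Reed--Solomon code. Apply Theorem~\ref{thm:main} to each of the finitely many entries.
\end{proof}

\section{Discussion and Conclusions}

The threshold $P-Q-1$ has a plain meaning: $Q$ clean symbols determine the codeword, and one more confirms it. A corrupted symbol almost surely cannot supply that confirmation, because the other symbols leave it only finitely many values with which to do so.

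As in \cite{dutta}, the guarantees assume that the clean symbols are exact, and they make no claim about decoding time. Theorem~\ref{thm:finite} accounts for errors drawn from a finite set, but it does not cover rounding of the clean symbols. For efficient decoding when many Reed--Solomon codewords share the same error locations, see \cite{subramaniam}.

\end{document}
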